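\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\spn}{span}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cat}{{}^\frown}

\title{Mekler's construction and tree properties, without indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn proved that the Mekler group of an infinite nice graph is NTP$_1$ (NSOP$_2$), respectively NSOP$_1$, exactly when the graph is. We give a single short proof of both statements, using only linear algebra, back-and-forth and compactness. A formula witnessing the tree property in the group is translated directly into one witnessing it in the graph. The same translation applies to SOP$_n$ for $n\geq3$ and to the strict order property.
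\end{abstract}

\maketitle

\section{Introduction}

Up to bi-interpretability, every infinite structure in a finite relational language is a nice graph \cite[Theorem 5.5.1, Exercise 5.5.9]{Hodges}. Mekler \cite{Mekler} attached to each nice graph $C$ a nilpotent group $G(C)$ which interprets $C$ and has the same stability spectrum. The construction was later shown to preserve simplicity (Baudisch and Pentzel, see \cite{Baudisch}), and NIP, $k$-dependence and NTP$_2$ (Chernikov and Hempel \cite{CH}). Ahn \cite[Theorems 5.3 and 5.4]{Ahn} added NTP$_1$ and NSOP$_1$ to the list, and so obtained a non-simple NSOP$_1$ pure group.

Ahn first characterizes each of the two properties by indiscernibles. This rests on the modeling property for trees \cite{TT}, the equivalence of TP$_1$ with weak TP$_1$ \cite{CR}, and the array form of SOP$_1$ \cite{KR}. The characterizations are then combined with the structure theory of models of $\Th(G(C))$ from \cite[Appendix A.3]{Hodges} and \cite{CH}. Later work on other tree properties follows the same plan \cite{AKL,AK}. Mutchnik's theorem that NSOP$_1$ equals NSOP$_2$ \cite{Mutchnik} now makes either of Ahn's theorems a consequence of the other, but one of them still has to be proved.

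Here we prove both at once from the definitions, quoting none of these results (Theorem \ref{main}). The idea is to code each generator of a saturated model by a \emph{pair of vertices}. The first vertex says where the generator is attached to the graph, and the second is a label which tells it apart from the other generators. Every formula about generators then becomes a graph formula about their codes, and the codes form a type-definable set. By compactness, a tree witnessing SOP$_1$ or SOP$_2$ in the group is coded by a tree witnessing it in the graph. The structure theory needed for this comes down to an observation on alternating matrices of finite rank (Lemma \ref{basis}).

Several ingredients are borrowed, although we prove all that we use. Transversals and handles come from Mekler's analysis as presented in \cite{Hodges}, and the use of a bilinear map in place of the group follows \cite{Baudisch}. The two steps in the proof of Proposition \ref{translation}(1) are versions of \cite[Lemma 2.14 and Proposition 2.18]{CH}. Its conclusion is close in spirit to the relative quantifier elimination of Boissonneau, Papadopoulos and Touchard \cite{BPT}. Lemma \ref{mono} is the coloring argument of D\v{z}amonja and Shelah \cite{DS}, used as in \cite[Lemma 5.2]{Ahn}. Our contribution is the coding, which removes the indiscernibles, and the short route to the structure theory.

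As the proof uses no characterization of the dividing line, it also shows that the construction preserves NSOP$_n$ for every $n\geq3$, and the absence of the strict order property (Corollary \ref{sopn}). The case $n=3$ also follows from Ahn's theorem and Chernikov's recent result that SOP$_2$ equals SOP$_3$ \cite{Chernikov}. We have not seen the other cases stated elsewhere.

Section 2 contains the definitions of the tree properties. Section 3 describes a saturated model and sets up the translation. Section 4 gives the preservation results.

\section{Tree properties}

For strings $\eta$ and $\nu$, we write $\eta\unlhd\nu$ if $\eta$ is an initial segment of $\nu$. For binary strings, possibly of transfinite length, we write
\begin{itemize}
\item $\eta\perp_1\nu$ if $\eta=\xi\cat1$ and $\xi\cat0\unlhd\nu$ for some $\xi$,
\item $\eta\perp_2\nu$ if $\eta$ and $\nu$ are $\unlhd$-incomparable.
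\end{itemize}

\begin{Def}[see \cite{DS}]
Let $i\in\{1,2\}$. A formula $\varphi(x;y)$ has \emph{SOP$_i$} if there are tuples $(a_\eta\mid\eta\in{}^{<\omega}2)$ such that
\begin{enumerate}[(a)]
\item the formulas $\varphi(x;a_\eta)$ along any one branch are jointly consistent, and
\item $\{\varphi(x;a_\eta),\varphi(x;a_\nu)\}$ is inconsistent whenever $\eta\perp_i\nu$.
\end{enumerate}
\emph{TP$_1$} is defined like SOP$_2$, with ${}^{<\omega}\omega$ in place of ${}^{<\omega}2$. A theory has one of these properties if some formula does. Otherwise it is \emph{NSOP$_i$}, respectively \emph{NTP$_1$}.
\end{Def}

\begin{Rem}\label{basic}
\begin{enumerate}[(1)]
\item TP$_1$ and SOP$_2$ are equivalent. In one direction, restrict the tree. In the other, use the map $\langle n_1,\dots,n_k\rangle\mapsto 1^{n_1}0\cdots1^{n_k}0$, which preserves $\unlhd$ and incomparability.
\item If $M$ interprets $N$ and $\Th(N)$ has SOP$_i$, then so does $\Th(M)$: pull the formula back along the interpretation.
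\end{enumerate}
\end{Rem}

\section{Mekler's construction}

Fix an odd prime $p$. The set of neighbors of a vertex $c$ is denoted by $N(c)$.

\begin{Def}[\cite{Mekler}]
A graph with at least two vertices is \emph{nice} if it has no triangles and no squares, and for all vertices $c\neq d$ some neighbor of $c$ other than $d$ is not adjacent to $d$. The \emph{Mekler group} $G(C)$ of a nice graph $C$ is presented, in the variety of groups of exponent $p$ and nilpotency class at most $2$, by the generators $c\in C$ and the relations $[c,d]=1$ for adjacent $c,d$.
\end{Def}

From now on $C$ is an infinite nice graph. Having no squares means that \emph{two distinct vertices have at most one common neighbor}.

Let $V(C)$ be the space of finitely supported functions $C\to\Fp$, and identify each vertex with its indicator function. Let $W(C)$ be the space of finitely supported alternating functions $C^2\to\Fp$ which vanish on edges. Define an alternating bilinear map $\beta:V(C)^2\to W(C)$ by
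\begin{equation}\label{beta}
\beta(v,w)(c,d)=
\begin{cases}
0&\text{if $c$ and $d$ are adjacent,}\\
v(c)w(d)-v(d)w(c)&\text{otherwise.}
\end{cases}
\end{equation}
Let $B(C)$ be the two-sorted structure consisting of the additive groups $V(C)$ and $W(C)$ and the map $\beta$, and let $L_\beta$ be its language. We include a proof of the following well-known lemma.

\begin{Lemma}\label{interpret}
$B(C)$ interprets $G(C)$, and $G(C)$ interprets $C$.
\end{Lemma}

\begin{proof}
The product $(v,z)(v',z')=(v+v',z+z'+\frac12\beta(v,v'))$ makes $V(C)\times W(C)$ a group of exponent $p$ and class $2$, with commutators $(0,\beta(v,v'))$. So $c\mapsto(c,0)$ defines a homomorphism of $G(C)$ onto this group. Order $C$. Every element of $G(C)$ has the form $\prod c^{n_c}\prod[c,d]^{n_{cd}}$, the second product being over non-adjacent $c<d$. Its image is trivial only if all exponents vanish modulo $p$. Hence the homomorphism is an isomorphism.

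For nonzero $v\in V(C)$, let $K(v)=\{w\mid\beta(v,w)=0\}$. By niceness a vertex $c$ has at least two neighbors, so $\dim K(c)\geq3$. Suppose instead that the support of $v$ contains distinct vertices $c,d$. By \eqref{beta}, any $w\in K(v)$ with $w(c)=0$ is supported on $N(c)$, and likewise for $d$. If $c,d$ are adjacent, they have no common neighbor, so $w\in K(v)$ is determined by $w(c)$ and $w(d)$. If they are not, then $w(c)=0$ forces $w(d)=0$, and then $w$ is supported on $N(c)\cap N(d)$, which has at most one element. In both cases $\dim K(v)\leq2$.

No vertex is adjacent to all the others, so $K(v)$ is never the whole space, and $G(C)$ modulo its center is $V(C)$. The vertices correspond to the lines $\Fp v$ with $|K(v)|>p^2$, and distinct vertices are adjacent exactly when their representatives commute. This interprets $C$ in $G(C)$.
\end{proof}

Expand $B(C)$ by a third sort for the graph $C$, the inclusion $C\to V(C)$, and the relations $v(c)=r$ and $z(c,d)=r$ for $r\in\Fp$. Let $(V,W,\Gamma)$ be a sufficiently saturated elementary extension. The elements of $V$ and $W$ are still functions on $\Gamma$ and $\Gamma^2$, now possibly of infinite support, and \eqref{beta} still holds. The word \emph{definable} refers to this expanded structure, whereas \emph{graph formulas} and \emph{graph types} are those of the pure graph $\Gamma\models\Th(C)$.

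For $c\in\Gamma$, let $V_c$ be the space of all $v\in V$ supported on $N(c)$. Put
\[
U_1=\spn(\Gamma),\qquad U_2=\spn\Big(\Gamma\cup\bigcup_{c\in\Gamma}V_c\Big),\qquad U_3=\spn\beta(V,V).
\]
Thus $U_1$ consists of the vectors of finite support. Each $U_k$ is spanned by a $0$-definable set. Bounding the number of summands, we see that it is the union of an increasing sequence of $0$-definable sets.

\begin{Def}
A \emph{transversal} is a set $X=X_0\cup X_1\cup X_2\cup X_3$, where
\begin{itemize}
\item $X_0=\Gamma$,
\item $X_1\subseteq\bigcup_cV_c$ is a basis of $U_2$ modulo $U_1$,
\item $X_2$ is a basis of $V$ modulo $U_2$,
\item $X_3$ is a basis of $W$ modulo $U_3$.
\end{itemize}
The elements of $X_k$ have \emph{kind} $k$. An element $g$ of kind $1$ has infinite support, so it lies in $V_c$ for exactly one $c$. We call $c$ its \emph{handle} $h(g)$. For $g$ of kind $0$ we put $h(g)=g$. Two elements of $X$ are \emph{joined} if they are adjacent vertices, or if one has kind $1$ and the other is its handle.
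\end{Def}

\begin{Lemma}\label{sizes}
Let $X$ be a transversal and $c\in\Gamma$.
\begin{enumerate}[(1)]
\item $V_c$ is spanned by $N(c)$ and $X_1\cap V_c$.
\item $X_1\cap V_c$ is infinite if $N(c)$ is infinite, and empty otherwise.
\item Each of $V/U_2$ and $W/U_3$ is zero or infinite-dimensional.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $v\in V_c$ as $v'+v''$, where $v'\in\spn(X_1\cap V_c)$ and $v''$ is a combination of vertices and of elements of $X_1$ with other handles. The support of each of these meets $N(c)$ in at most one point. As $v''=v-v'$ is supported on $N(c)$, it is a finite combination of neighbors of $c$.

(2) If $N(c)$ is finite, then $V_c\subseteq U_1$. Otherwise, by saturation, $V_c$ contains any finite number of vectors with pairwise disjoint infinite supports. These are independent modulo $U_1$, so $X_1\cap V_c$ is infinite by (1).

(3) If $V/U_2$ is finite, then both $U_2$ and its complement are countable unions of definable sets. By saturation, $U_2$ equals one of the $0$-definable sets in its increasing sequence. It contains $V(C)$, so by elementarity it is $V$. The same argument applies to $U_3\supseteq W(C)$.
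\end{proof}

\begin{Lemma}\label{basis}
Let $X$ be a transversal, ordered linearly. Then $X\cap V$ is a basis of $V$, and $\beta$ vanishes on joined pairs. The elements $\beta(g,g')$, for $g<g'$ in $X\cap V$ not joined, form together with $X_3$ a basis of $W$.
\end{Lemma}

\begin{proof}
The first sentence follows from the definitions and \eqref{beta}. The $g\wedge g'$ with $g<g'$ form a basis of $\bigwedge^2V$, and $\beta$ induces a linear map of $\bigwedge^2V$ onto $U_3$. So it suffices to show that its kernel is spanned by the $g\wedge g'$ with $g,g'$ joined.

Since $V$ is a space of functions on $\Gamma$, the rule $(v\wedge w)(c,d)=v(c)w(d)-v(d)w(c)$ embeds $\bigwedge^2V$ in the space of alternating $\Gamma\times\Gamma$ matrices. Let $A$ be in the kernel. By \eqref{beta}, $A$ is supported on edges. The rows $A_c=A(c,\cdot)$ lie in a finite-dimensional subspace of $V$, which is a finite set. Hence the set $S$ of vertices whose row occurs only once is finite.

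If $A(c,d)\neq0$, then $c\in S$ or $d\in S$. Otherwise there are $c'\neq c$ and $d'\neq d$ with $A_{c'}=A_c$ and $A_{d'}=A_d$. Then $A$ is nowhere zero on $\{c,c'\}\times\{d,d'\}$, and $c,c'$ have two common neighbors.

Now $A_c\in V_c$, and subtracting $c\wedge A_c$ from $A$ clears row $c$ and column $c$ and changes nothing else. Doing this for each $c\in S$ in turn leaves the zero matrix. So $A$ is a sum of terms $c\wedge v$ with $v\in V_c$, and Lemma \ref{sizes}(1) finishes the proof.
\end{proof}

In particular, every transversal generates $(V,W)$ as an $L_\beta$-structure.

\begin{Def}\label{code}
A tuple $\bar g=(g_1,\dots,g_n)$, with repetitions allowed, is \emph{free of kind} $\bar k=(k_1,\dots,k_n)$ if there is a transversal $X$ with $g_j\in X_{k_j}$ for all $j$. A \emph{code} for $\bar g$ is a tuple $u$ of pairs $u_j=(c_j,d_j)\in\Gamma^2$, for $1\leq j\leq n$, such that
\begin{enumerate}[(a)]
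\item if $k_j\in\{0,1\}$, then $c_j=h(g_j)$,
\item if $k_j=k_l\neq0$, then $g_j=g_l$ if and only if $u_j=u_l$.
\end{enumerate}
For $m<\omega$, let $\delta_m(u)$ be the graph formula saying that each $c_j$ with $k_j=1$ has at least $m$ neighbors. The kind $\bar k$ will always be clear from the context.
\end{Def}

A code for a tuple restricts to a code for each of its subtuples.

\begin{Prop}\label{translation}
Let $\bar k$ be the kind of some free tuple.
\begin{enumerate}[(1)]
\item For every $L_\beta$-formula $\varphi$ in variables of the corresponding sorts, there is a graph formula $\varphi^*$ such that
\[
(V,W)\models\varphi(\bar g)\iff\Gamma\models\varphi^*(u)
\]
whenever $u$ is a code for a free tuple $\bar g$ of kind $\bar k$.
\item A tuple $u$ is a code for some free tuple of kind $\bar k$ if and only if $\delta_m(u)$ holds for all $m$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We first show that the graph type of $u$ determines the $L_\beta$-type of $\bar g$. Let $\bar g$ and $\bar g'$ have kind $\bar k$, lie in transversals $X$ and $X'$, and have codes of the same graph type. Call a bijection $f$ between finite subsets of $X$ and $X'$ \emph{good} if these subsets are closed under $h$, the map $f$ preserves kinds and commutes with $h$, and $f$ is elementary for the graph on the vertices in its domain. By (a) and (b), sending $g_j$ to $g'_j$, and $h(g_j)$ to $h(g_j')$ where defined, gives a good map.

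A good map $f$ preserves joined and non-joined pairs. So by Lemma \ref{basis} it induces an isomorphism between the $L_\beta$-substructures generated by its domain and its range. Moreover, $f$ extends to a good map defined at any given $g\in X$. If $g$ is a vertex, use the saturation of $\Gamma$. If $g$ has kind $1$, first extend $f$ to $h(g)$. Then $f(h(g))$ has infinitely many neighbors, as $h(g)$ does, so Lemma \ref{sizes}(2) provides an unused element of $X'_1$ with this handle. If $g$ has kind $2$ or $3$, Lemma \ref{sizes}(3) provides an unused element of $X'$ of that kind. The same holds for $f^{-1}$. Since $X$ and $X'$ each generate $(V,W)$, the induced isomorphisms form a back-and-forth system, and $\bar g$ and $\bar g'$ have the same $L_\beta$-type.

Next, ``$\bar g$ is free of kind $\bar k$ with code $u$'' is a partial type over $\emptyset$ in the expanded language. Indeed, as independent sets extend to bases, it says that $g_j=c_j$ if $k_j=0$, that $g_j\in V_{c_j}$ if $k_j=1$, that (b) holds, and that for $k=1,2,3$ the distinct $g_j$ with $k_j=k$ are independent modulo $U_k$. The last condition is a conjunction of formulas because $U_k$ is a union of $0$-definable sets.

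Therefore the graph types of codes for tuples satisfying $\varphi$ form a closed set of types, and so do those for $\neg\varphi$. We have shown that these two sets are disjoint. By compactness some graph formula $\varphi^*$ separates them.

(2) The condition is necessary by Lemma \ref{sizes}(2). Conversely, suppose it holds, and fix a transversal $X$. Put $g_j=c_j$ if $k_j=0$. The other $g_j$ are to be chosen from $X_1\cap V_{c_j}$, $X_2$ or $X_3$, according to $k_j$. By Lemma \ref{sizes} and the assumption on $\bar k$, each set from which we must choose is infinite, so we can arrange (b).
\end{proof}

\section{Preservation}

To apply Proposition \ref{translation} to a tree, we need all its parameters to be given by the same terms in the generators, and likewise all its realizations. One coloring argument does this for both tree properties.

\begin{Lemma}\label{mono}
Let $i\in\{1,2\}$, let $\varphi(x;y)$ have SOP$_i$, and color the finite tuples of a sufficiently saturated model with countably many colors. Then there are tuples $(a_\eta,b_\eta\mid\eta\in{}^{<\omega}2)$, with all $a_\eta$ of one color and all $b_\eta$ of one color, such that
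\begin{enumerate}[(a)]
\item $\varphi(b_\eta;a_\nu)$ holds whenever $\nu\unlhd\eta$, and
\item $\{\varphi(x;a_\eta),\varphi(x;a_\nu)\}$ is inconsistent whenever $\eta\perp_i\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By compactness there is a family satisfying (a) and (b) indexed by ${}^{<\omega_1}2$. Indeed, given finitely many nodes, keep only the positions at which two incomparable ones first differ. This maps the nodes into ${}^{<\omega}2$, preserving $\unlhd$ and $\perp_i$.

Color each node $\eta$ by the pair of colors of $a_\eta$ and $b_\eta$, and number these pairs by natural numbers. There are a node $\rho$ and a color $m$ such that every $\sigma\unrhd\rho$ has an extension $\xi$ with $\xi\cat1$ of color $m$. Otherwise we could choose $\rho_0\unlhd\rho_1\unlhd\cdots$ so that no $\xi\unrhd\rho_m$ has $\xi\cat1$ of color $m$, and the node $(\bigcup_m\rho_m)\cat1$ would have no color.

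Define $e:{}^{<\omega}2\to{}^{<\omega_1}2$ as follows. Let $e(\langle\rangle)$ be an extension of $\rho$ of color $m$. Given $e(\eta)$, choose $\xi\unrhd e(\eta)$ with $\xi\cat1$ of color $m$. Let $e(\eta\cat1)=\xi\cat1$, and let $e(\eta\cat0)$ be an extension of $\xi\cat0$ of color $m$. Then $e$ preserves $\unlhd$, $\perp_1$ and $\perp_2$, so the tuples $a_{e(\eta)},b_{e(\eta)}$ are as required.
\end{proof}

\begin{Thm}[Ahn]\label{main}
Let $C$ be an infinite nice graph. Then $\Th(G(C))$ is NSOP$_1$ exactly when $\Th(C)$ is, and $\Th(G(C))$ is NTP$_1$ exactly when $\Th(C)$ is.
\end{Thm}

\begin{proof}
By Remark \ref{basic} and Lemma \ref{interpret}, it suffices to show for $i\in\{1,2\}$ that if an $L_\beta$-formula $\varphi(x;y)$ has SOP$_i$ in $(V,W)$, then some graph formula has SOP$_i$ in $\Gamma$.

Fix a transversal $X$. Write each finite tuple from $(V,W)$ as $t(\bar g)$, where $t$ is a tuple of $L_\beta$-terms and $\bar g$ is from $X$, and color it by $t$ and the kind of $\bar g$. Apply Lemma \ref{mono}, and let $s$ and $t$ be the terms used for the $b_\eta$ and the $a_\eta$. Replacing $\varphi(x;y)$ by $\varphi(s(x');t(y'))$, and each tuple by its generators, keeps (a) and (b) of that lemma. So we may assume that the $a_\eta$ are tuples from $X$ of one kind, and that the same is true of the $b_\eta$.

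Countably many $g\in X$ occur in these tuples. Assign to each a pair $(c,d)\in\Gamma^2$, with $c=h(g)$ if $g$ has kind $0$ or $1$, and with different $d$ for different $g$. Let $a^*_\eta$ and $b^*_\eta$ be the resulting tuples of pairs. Then $(b^*_\eta,a^*_\nu)$ is a code for $(b_\eta,a_\nu)$, and $(a^*_\eta,a^*_\nu)$ is a code for $(a_\eta,a_\nu)$.

Let $\psi(y,y')$ be $\neg\exists x\,(\varphi(x;y)\wedge\varphi(x;y'))$, and take $\varphi^*$ and $\psi^*$ from Proposition \ref{translation}(1) for these kinds. We claim that for some $m$ the formula
\begin{equation}\label{forbidden}
\delta_m(u)\wedge\delta_m(u')\wedge\delta_m(u'')\wedge\varphi^*(u,u')\wedge\varphi^*(u,u'')\wedge\psi^*(u',u'')
\end{equation}
has no solution in $\Gamma$. Otherwise, by saturation, one triple $(u,u',u'')$ satisfies it for all $m$. By Proposition \ref{translation}(2), this triple is a code for a free tuple $(b,a,a')$. Then $\varphi(b;a)$, $\varphi(b;a')$ and $\psi(a,a')$ all hold, which is absurd.

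Fix such an $m$, and let $\theta(u;u')$ be $\delta_m(u)\wedge\varphi^*(u,u')$. Recall that all codes satisfy $\delta_m$. If $\nu\unlhd\eta$, then $\theta(b^*_\eta;a^*_\nu)$ holds, so the formulas $\theta(u;a^*_\nu)$ along any branch are jointly consistent. If $\eta\perp_i\nu$, then $\psi^*(a^*_\eta,a^*_\nu)$ holds, so a common solution of $\theta(u;a^*_\eta)$ and $\theta(u;a^*_\nu)$ would give a solution of \eqref{forbidden}. Hence $\theta$ has SOP$_i$.
\end{proof}

A \emph{chain} for a formula $\varphi(x,y)$ is an infinite sequence $(a_j)$ with $\varphi(a_j,a_l)$ for all $j<l$. For $n\geq3$, a theory has \emph{SOP$_n$} if some formula has a chain while $\varphi(x_1,x_2)\wedge\dots\wedge\varphi(x_n,x_1)$ is inconsistent \cite{Shelah}. It has the \emph{strict order property} if some formula defining an irreflexive transitive relation has a chain.

\begin{Cor}\label{sopn}
Let $C$ be an infinite nice graph and $n\geq3$. Then $\Th(G(C))$ has SOP$_n$ exactly when $\Th(C)$ does. The same holds for the strict order property.
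\end{Cor}

\begin{proof}
These properties also pull back along interpretations. So it suffices to start from an $L_\beta$-formula $\varphi$ witnessing one of them and to find a graph formula witnessing it. Take a chain of length $\omega_1$ and color it as above. Pass to a monochromatic subchain $(a_j)_{j<\omega}$, substitute the terms into $\varphi$, and choose codes $a_j^*$ as before.

The formula $\varphi$ omits finitely many finite configurations: an $n$-cycle in the first case, and a loop and a failure of transitivity in the second. By Proposition \ref{translation}, $\varphi^*$ omits them among the tuples which satisfy every $\delta_m$. By saturation, it omits them among the tuples which satisfy a single $\delta_m$. Then $\delta_m(u)\wedge\delta_m(u')\wedge\varphi^*(u,u')$ omits them in $\Gamma$, and it has the chain $(a^*_j)_{j<\omega}$.
\end{proof}

\end{document}
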